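\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\renewcommand{\H}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\CV}{\mathsf{CV}}
\newcommand{\NC}{\mathsf{NC}}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
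\numberwithin{equation}{section}

\begin{document}

\title[The critical screened liquid drop model]{Critically screened liquid drops yielding bending energies of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the difference between the perimeter and its nonlocal approximation by a radial kernel of range $\e$. Divided by $\e^2$, this difference is the energy of Gamow's liquid drop model with a screened repulsion of critical strength, whose $\Gamma$-limit was known in the plane. In every dimension, and for every kernel with finite first and third moments, we prove compactness in the class of curvature varifolds and a sharp lower bound by a multiple of $\int H^2+2|A|^2$. In $\R^3$ we determine the $\Gamma$-limit at every set of finite perimeter. It is the relaxed bending energy, which we represent by varifolds without transversal crossings. As an application, large critical drops of almost minimal energy are asymptotically round.
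\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bourgain, Brezis and Mironescu \cite{BBM} and of D\'avila \cite{Dav}, it is known that the area of a boundary can be recovered from double integrals. Given a suitably normalized radial kernel $K\ge0$, one measures a set $E\subset\R^n$ by
\begin{equation}\label{eq:Pe}
\Per_\e(E)=\frac1{\e^{n+1}}\int_E\int_{\R^n\setminus E}K\Big(\frac{y-x}{\e}\Big)\d y\d x\,.
\end{equation}
Then $\Per_\e\le\Per$, and $\Per_\e\to\Per$ both pointwise and in the sense of $\Gamma$-convergence \cite{Pon}. The Gaussian kernel gives the heat content, on which the thresholding scheme for mean curvature flow is built \cite{LO}. For a fixed smooth set the error is of order $\e^2$ and is given by a curvature integral, see \cite{AMM} for the heat content. For kernels with heavy tails the next order is different and remains nonlocal \cite{MS,CN}.

The rescaled error
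\begin{equation}\label{eq:Ge}
G_\e(E)=\frac{\Per(E)-\Per_\e(E)}{\e^2}
\end{equation}
is an energy in its own right. Consider Gamow's liquid drop model in $\R^3$ with the Coulomb potential replaced by the Yukawa potential,
\[
\mathcal E_\gamma(\Omega)=\Per(\Omega)+\frac{\gamma}{2\pi}\int_\Omega\int_\Omega\frac{e^{-|x-y|}}{|x-y|}\d x\d y\,.
\]
Writing a large drop as $\Omega=E/\e$ and taking $K(z)=e^{-|z|}/(2\pi|z|)$, one finds
\begin{equation}\label{eq:gamow}
\mathcal E_\gamma(\Omega)=2\gamma|\Omega|+\frac{1-\gamma}{\e^2}\Per(E)+\gamma\, G_\e(E)\,.
\end{equation}
For fixed $\gamma<1$ the perimeter dominates, and large minimizers of energies of this type are balls \cite{Peg,MP,GMP}. For $\gamma>1$ the effective surface tension is negative. In the \emph{critical regime} $1-\gamma=O(\e^2)$ the shape of the drop depends on the variational limit of $G_\e$.

\medskip

This limit was found by Muratov, Novaga and Simon \cite{MNS} for the Yukawa kernel in the plane. They obtain the relaxation of a weighted sum of the length and of Euler's elastica energy, and they show that minimizers converge to disks or to annuli. To our knowledge, the problem has remained open in every dimension $n\ge3$, including the physical one. A planar boundary is a system of curves which can be parametrized by arc length. For surfaces there is no such tool, and a bound on $G_\e$ controls neither the topology nor the first variation of the boundary.

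\medskip

Our first result, Theorem \ref{thm1}, holds for all $n\ge2$ and all radial kernels with finite first and third moments. If $\Per(E_\e)+G_\e(E_\e)$ is bounded, then a subsequence of the boundaries converges to an integral varifold $\mu$ with second fundamental form $A\in L^2(\mu)$, and $G_\e(E_\e)$ is asymptotically bounded below by
\[
\W(\mu)=c_K\int\big(H^2+2|A|^2\big)\d\mu\,,\qquad c_K=\frac1{24(n+1)}\,\frac{\int K|z|^3\d z}{\int K|z|\d z}\,.
\]
Here $H=\tr A$. This gives $\Gamma$-convergence at all bounded sets of class $C^2$.

Our second result, Theorem \ref{thm2}, settles the problem in $\R^3$. For $\lambda>0$, the functionals $\lambda\Per+G_\e$ $\Gamma$-converge at \emph{every} set of finite perimeter to the relaxation of $\lambda\Per+\W$ from smooth sets. We also identify this relaxation: it is the least value of $\lambda\mu(\R^3)+\W(\mu)$ among the curvature varifolds without transversal crossings which bound the set modulo $2$. For curves, representations of this kind are due to Bellettini, Dal Maso and Paolini \cite{BDP} and to Bellettini and Mugnai \cite{BM}. As a consequence we obtain (Theorem \ref{thm3})
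\[
\inf_{|\Omega|=m}\mathcal E_1(\Omega)=2m+4\pi+o(1)\qquad\text{as }m\to\infty\,,
\]
and almost minimizers converge, after rescaling, to a ball. The same convergence holds throughout the critical regime with $\gamma\le1$, so the planar annuli have no counterpart in space.

\medskip

The proofs build on an idea of Lledos, Marziani and Olbermann \cite{LMO}, who study a phase field living on a varying diffuse membrane. They slice with the coarea formula, apply to each slice a compactness theorem for functions on currents \cite{OR,ADS}, show that the limit does not depend on the slice, and pass to the limit in the curvature energy with measure-function pairs. Our problem contains no second field, but one can be manufactured. The rescaled gradient $v_\e$ of a mollification of $\chi_{E_\e}$ is close to the normal and has bounded Dirichlet energy on $\partial^*E_\e$. Slicing the boundary along the level sets of $v_\e$ separates sheets of opposite orientation, and the Federer--Fleming theorem applies to each piece. Slicing is used a second time for the upper bound. We turn the limit varifold into a phase field whose level sets all have the same limit, and we select one of them by the coarea formula.

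Two further ingredients are needed. The sharp constant comes from a duality argument, which starts from a boundary representation of $G_\e$ of the type used in the plane in \cite{MS,MNS}. The smoothing of touching sheets rests on a differential inequality for a mollified self-intersection integral (Lemma \ref{lem:cross}). It plays the role that the inequality $\int|\nabla f|^4/f^2\le C\int|\nabla^2f|^2$ of Lions and Villani \cite{LV} would play for the gap $f\ge0$ between two ordered graphs.

\medskip

Two questions remain. For $n\ge4$ we do not identify the $\Gamma$-limit at non-smooth sets. For $n=3$ we do not prove that large critical minimizers are exactly balls.

\medskip

The paper is organized as follows. Section \ref{sec:prelim} collects the facts about currents, curvature varifolds and measure-function pairs that we use. Theorem \ref{thm1} is stated and proved in Section \ref{sec:first}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec:second}. Appendix \ref{app} contains the computation for smooth sets.

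\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
\begin{enumerate}[label=(\alph*)]
\item $n\ge2$ and $d=n-1$; $B_r(x)$ is the open ball, and $B_r=B_r(0)$;
\item $\e$ runs through an arbitrary sequence tending to $0$, and subsequences are not relabeled;
\item $(a\wedge b)_{ij}=a_ib_j-a_jb_i$, and $P_\xi=I-\xi\otimes\xi$ for $\xi\in\Sph^{d}$;
\item for symmetric matrices, $M(w,w)=w\cdot Mw$, $M:M'=\tr(MM')$, and
\[Q(M)=(\tr M)^2+2|M|^2\,;\]
\item $\X$ is the family of sets $E\subset\R^n$ with $|E|+\Per(E)<\infty$; for $E\in\X$, $\nu_E$ is the outer normal and $\mu_E=\H^d\res\partial^*E$;
\item weak-$*$ convergence of measures is tested against $C_c$.
\end{enumerate}
We will use that for a symmetric $d\times d$ matrix $M$,
\begin{equation}\label{eq:sphere}
\text{the mean value of $M(\omega,\omega)^2$ over $\omega\in\Sph^{d-1}$ is }\ \frac{Q(M)}{d(d+2)}\,.
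\end{equation}

\subsection{Sets of finite perimeter and currents}
For $E\in\X$, the Gauss--Green formula and the symmetry of second derivatives give
\begin{equation}\label{eq:stokes}
\int\nu_E\wedge\nabla f\d\mu_E=0\qquad\text{for all }f\in C^1_c(\R^n)\,.
\end{equation}
We identify $d$-currents of finite mass with $\R^n$-valued measures by the Hodge star. Such a current is integer rectifiable if it has the form $j\nu\,\H^d\res\Sigma$, with $\Sigma$ rectifiable, $\nu$ a unit normal of $\Sigma$, and $j$ integer-valued. The mass is denoted by $\mathbf M$.

\begin{proposition}[{Slicing and closure, \cite[\S\S27--28]{Sim}}]\label{prop:FF}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $E\in\X$, let $f\in C^1(\R^n)$ be Lipschitz, and set $T^t=\nu_E\,\mu_E\res\{f>t\}$. Then $\int_\R\mathbf M(\partial T^t)\d t\le\int|\nabla f|\d\mu_E$.
\item A weak limit of integer rectifiable currents $T_k$ with $\sup_k(\mathbf M(T_k)+\mathbf M(\partial T_k))<\infty$ is integer rectifiable.
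\end{enumerate}
\end{proposition}

\subsection{Curvature varifolds}
Below, test functions $\psi(x,\xi)$ are of class $C^1$ on $\R^n\times\R^n$ and have compact support in $x$. The words odd and even refer to $\xi$.

\begin{definition}
Let $\mu=\theta\,\H^d\res\Sigma$ be a finite measure, with $\Sigma$ rectifiable and $\theta\in\N$, and let $\nu$ be a Borel unit normal of $\Sigma$. We write $\mu\in\CV$ if there is a field $A\in L^2(\mu)$ of symmetric matrices with $A\nu=0$ such that
\begin{equation}\label{eq:S}
\int\nu\wedge\big(\nabla_x\psi+A\nabla_\xi\psi\big)(x,\nu(x))\d\mu=0\qquad\text{for all odd }\psi\,.
\end{equation}
We set $H=\tr A$. For $E\in\X$ we write $\mu\in\CV(E)$ if in addition $\partial^*E=\{\theta\text{ is odd}\}$ up to an $\H^d$-null set.
\end{definition}

Changing the sign of $\nu$ on a Borel set changes the sign of $A$ on that set. The test functions $\varphi(x)\xi_k$ show that $A$ is determined by $\mu$ and $\nu$. For a smooth boundary, $A$ is the tangential gradient of $\nu$. Applying the $(i,j)$ component of \eqref{eq:S} to $\xi_i\varphi$ and summing over $i$, we get
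\begin{equation}\label{eq:H}
\int\big(P_\nu\nabla_x\varphi+A\nabla_\xi\varphi-H\varphi\,\nu\big)(x,\nu(x))\d\mu=0\qquad\text{for all even }\varphi\,.
\end{equation}
Thus $\mu$ is an integral curvature varifold in the sense of Hutchinson \cite{Hut}. In particular,
\begin{equation}\label{eq:fv}
\int P_\nu:\nabla Y\d\mu=\int H\,Y\cdot\nu\d\mu\qquad\text{for all }Y\in C^1_c(\R^n;\R^n)\,.
\end{equation}

\begin{proposition}[{Locality, \cite[Theorem 5.4]{Man}}]\label{prop:local}
For $\mu\in\CV$, the map $\nu\otimes\nu$ is approximately differentiable along $\Sigma$ almost everywhere, with derivative $\tau\mapsto A\tau\otimes\nu+\nu\otimes A\tau$. Hence, if $\Sigma'$ is a $C^2$ hypersurface, then $\H^d$-a.e.\ on $\Sigma\cap\Sigma'$ the field $A$ agrees up to sign with the second fundamental form of $\Sigma'$.
\end{proposition}

\begin{proposition}\label{prop:2d}
Let $n=3$ and $0\ne\mu\in\CV$.
\begin{enumerate}[label=(\roman*)]
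\item $\spt\mu$ is compact. There is $C$ such that $\mu(B_r(x))\le Cr^2$ for all $x$ and $r$, and $\mu(B_r(x))\ge r^2/C$ for $x\in\spt\mu$ and $r\le1$.
\item $\int H^2\d\mu\ge16\pi$, with equality only if $\mu$ is a round sphere of multiplicity one.
\item For $\mu$-a.e.\ $x$ we have $r^{-3}\int_{B_r(x)}|\nu(x)\times\nu(y)|^2\d\mu(y)\to0$ as $r\to0$.
\end{enumerate}
\end{proposition}

Item (i) follows from Simon's monotonicity formula \cite[Appendix A]{KS}. That formula gives the upper bound, as well as $1\le C\big(r^{-2}\mu(B_r(x))+\int_{B_r(x)}H^2\d\mu\big)$ for $x\in\spt\mu$. The last integral is small for small $r$, uniformly in $x$. This yields the lower bound, and compactness follows because $\mu$ is finite. For (ii) see \cite[Appendix A]{KS} and \cite[Section 2]{LS}. Item (iii) is Brakke's tilt-excess estimate \cite[Theorem 5.7]{Bra}, valid for all integral varifolds with locally bounded first variation.

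\subsection{Measure-function pairs}
Let $V_k\wsto V$ be Radon measures and let $\sup_k\|f_k\|_{L^2(V_k)}<\infty$. By \cite[Theorem 4.4.2]{Hut} there is $f\in L^2(V)$ such that $f_kV_k\wsto fV$ along a subsequence. We then write $(V_k,f_k)\rightharpoonup(V,f)$.

\section{Setting of the problem and first result}\label{sec:first}

Throughout the paper, $K(z)=k(|z|)\ge0$ is measurable and
\begin{equation}\label{eq:K}
\int_{\R^n}K(z)|z_n|\d z=2\,,\qquad\int_{\R^n}K(z)|z|^3\d z<\infty\,.
\end{equation}
The kernel need not be integrable, monotone or positive near the origin. We define $\Per_\e$ and $G_\e$ on $\X$ by \eqref{eq:Pe} and \eqref{eq:Ge}, and we set
\[
g(r)=r^{-n}\int_r^\infty k(s)s^{n-1}\d s=\int_0^1k(r/t)\,t^{-n-1}\d t\,.
\]
The function $r^ng(r)$ is continuous, nonincreasing, and positive for small $r>0$. Polar coordinates and \eqref{eq:K} show that the constant of the introduction satisfies
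\begin{equation}\label{eq:cK}
c_K=\frac1{8d(d+2)}\int_{\R^d}g(|w|)|w|^4\d w\,.
\end{equation}
For instance, $c_K=1/8$ for the kernel in \eqref{eq:gamow}. For $\mu\in\CV$ let $\W(\mu)=c_K\int Q(A)\d\mu$, and for bounded sets of class $C^2$ let $\W(E)=\W(\mu_E)$.

\begin{theorem}[Compactness and lower bound for $G_\e$]\label{thm1}
Let $n\ge2$ and let $K$ satisfy \eqref{eq:K}.
\begin{enumerate}[label=$(\arabic*)$]
\item Compactness. Let $E_\e\in\X$ satisfy
\begin{equation}\label{eq:bound}
\sup_\e\big(\Per(E_\e)+G_\e(E_\e)\big)<\infty\,.
\end{equation}
Then there are $E\in\X$ and $\mu\in\CV(E)$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\chi_{E_\e}\to\chi_E\ \text{ in }L^1_{\rm loc}(\R^n)\,,\qquad\mu_{E_\e}\wsto\mu\,.
\end{equation}
\item Lower bound. If \eqref{eq:bound} and \eqref{eq:conv} hold, then $\liminf_{\e\to0}G_\e(E_\e)\ge\W(\mu)$.
\item Smooth limits. If $\lambda>0$ and $E$ is a bounded open set of class $C^2$, then
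\[
\Gamma(L^1)\text{-}\lim_{\e\to0}\,(\lambda\Per+G_\e)(E)=\lambda\Per(E)+\W(E)\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Allard's compactness theorem does not apply, since $\partial^*E_\e$ need not have bounded first variation. For smooth surfaces in $\R^3$ carrying a director field with small tilt, Lussardi and R\"oger \cite{LR} obtain compactness from the graph of the director. The area of that graph involves minors of order up to $n-1$, which an $L^2$ bound controls only for $n\le3$. Slicing by one scalar component at a time avoids this restriction.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1}]
Parts (1) and (2) are contained in Propositions \ref{prop:comp} and \ref{prop:lb} below. In (3), the constant sequence is a recovery sequence by Proposition \ref{prop:smooth}. If $E_\e\to E$ with bounded energy, then every limit $\mu\in\CV(E)$ satisfies $\mu\ge\mu_E$. Hence $\W(\mu)\ge\W(E)$ by Proposition \ref{prop:local}, and we conclude by (2) and the lower semicontinuity of the perimeter.
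\end{proof}

\subsection{Proof of compactness and lower bound}
We begin by writing $G_\e$ as a boundary integral. For $E\in\X$, $p\in\partial^*E$ and $\nu=\nu_E(p)$ let
\[
\sigma_p(w)=\chi_E(p+\e w)-\chi_{\{w\cdot\nu<0\}}\,,\qquad\delta_\e(p)=\int_{\R^n}|\sigma_p(w)|\,|w\cdot\nu|\,g(|w|)\d w\,.
\]
Note that $\sigma_p(w)\,w\cdot\nu\ge0$. In what follows, $R>0$ is any number with $g(R)>0$.

\begin{lemma}[Boundary representation]\label{lem:rep}
Let $E\in\X$.
\begin{enumerate}[label=(\roman*)]
\item $G_\e(E)=\e^{-2}\int\delta_\e\d\mu_E$.
\item If $\Theta$ is bounded and vanishes outside $B_R$, and $f\in C^1_c(\R^n)$, then
\begin{multline*}
\frac1\e\iint\Theta(z)f(x)\chi_E(x)\chi_{E^c}(x+\e z)\d x\d z\\
=\int f\int\Theta(z)(z\cdot\nu_E)_+\d z\d\mu_E+O\big(\e\Per(E)+\e^2G_\e(E)\big)\,.
\end{multline*}
\item $\int_{B_R}|\sigma_p|\d w\le C\delta_\e(p)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
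Let $\int|\Theta||z|\d z<\infty$, let $f$ be bounded, and put $F=f\chi_E$. The field
\[
Z(p)=\int\Theta(z)\,z\int_0^1F(p-t\e z)\d t\d z
\]
is the convolution of $F$ with an integrable kernel, so it is bounded and continuous. For smooth $u\in W^{1,1}(\R^n)$, the fundamental theorem of calculus gives
\[
\frac1\e\iint\Theta(z)F(x)\big(u(x)-u(x+\e z)\big)\d x\d z=-\int Z\cdot\nabla u\d x\,.
\]
Let $u$ run through mollifications of $\chi_E$. The integral in $x$ on the left is bounded by $\e|z|\,\|f\|_\infty\Per(E)$, so dominated convergence applies. We obtain
\begin{equation}\label{eq:rep}
\frac1\e\iint\Theta(z)f(x)\chi_E(x)\chi_{E^c}(x+\e z)\d x\d z=\int Z\cdot\nu_E\d\mu_E\,.
\end{equation}
Now insert $\chi_E(p-t\e z)=\chi_{\{z\cdot\nu>0\}}+\sigma_p(-tz)$ into $Z$, and substitute $w=-tz$ in the second term.

For $\Theta=K$ and $f=1$ this gives $Z\cdot\nu_E=1-\delta_\e$, which is (i). In (ii), replacing $f(p-t\e z)$ by $f(p)$ costs $O(\e\Per(E))$. The term containing $\sigma_p$ is at most $C\int_{B_R}|\sigma_p||w\cdot\nu||w|^{-n}\d w$. This is bounded by $C\delta_\e(p)$, because $r^ng(r)\ge R^ng(R)$ for $r\le R$.

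For (iii), split $B_R$ according to whether $|w\cdot\nu|\le s$. This bounds the integral by $Cs+C\delta_\e(p)/s$, and we optimize in $s$.
\end{proof}

Next we introduce the second field. Let $\rho\in C_c^\infty(B_R)$ be radial, with $a:=\int_{\R^d}\rho(w',0)\d w'>0$, and define
\begin{equation}\label{eq:v}
v_\e(x)=\frac1a\int\nabla\rho(w)\chi_E(x+\e w)\d w\,.
\end{equation}
This is $-\e/a$ times the gradient of the phase field $x\mapsto\int\rho(w)\chi_E(x+\e w)\d w$. Hence $v_\e$ is smooth, $\nabla v_\e$ is symmetric, and $|v_\e|+\e|\nabla v_\e|\le C$.

\begin{lemma}\label{lem:v}
At every $p\in\partial^*E$ we have
\begin{equation}\label{eq:Dv}
\nabla v_\e(p)=-\frac1{a\e}\int\nabla^2\rho\;\sigma_p\d w\,,\qquad|v_\e(p)-\nu_E(p)|^2+\e^2|\nabla v_\e(p)|^2\le C\delta_\e(p)\,.
\end{equation}
\end{lemma}

\begin{proof}
The integral of $\nabla\rho$ over $\{w\cdot\nu<0\}$ is $a\nu$. The integral of $\nabla^2\rho$ over this half-space vanishes, since $\nabla^2\rho$ is even and has zero mean. This gives the formula for $\nabla v_\e$, and also $v_\e(p)-\nu=a^{-1}\int\nabla\rho\,\sigma_p\d w$. The estimate follows from Lemma \ref{lem:rep}(iii).
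\end{proof}

For a sequence $E_\e$ satisfying \eqref{eq:bound} we write $\mu_\e=\mu_{E_\e}$, $\nu_\e=\nu_{E_\e}$ and
\[
\alpha_\e=\e^{-2}\delta_\e\,\mu_\e\,,\qquad\text{so that}\qquad\alpha_\e(\R^n)=G_\e(E_\e)\,.
\]
Let $V_\e$ be the image of $\mu_\e$ under $p\mapsto(p,\nu_\e(p))\in\R^n\times\Sph^d$. By Lemma \ref{lem:v},
\begin{equation}\label{eq:vb}
\int\big(\e^{-2}|v_\e-\nu_\e|^2+|\nabla v_\e|^2\big)\d\mu_\e\le C\,.
\end{equation}

\begin{proposition}[Compactness]\label{prop:comp}
Assume \eqref{eq:bound}. Along a subsequence, \eqref{eq:conv} holds with $E\in\X$ and $\mu\in\CV(E)$, and $V_\e\wsto V$, where $V$ has marginal $\mu$ and is concentrated on $\{\xi=\pm\nu(x)\}$. Moreover,
\begin{equation}\label{eq:Alim}
\int M(p,\nu_\e):\nabla v_\e\d\mu_\e\to\int M(x,\nu):A\d\mu
\end{equation}
for every odd, continuous, compactly supported field $M(x,\xi)$ of symmetric matrices with $M(x,\xi)\xi=0$.
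\end{proposition}

\begin{proof}
The volumes $|E_\e|$ are bounded by the isoperimetric inequality. Thus, along a subsequence, $\chi_{E_\e}\to\chi_E$ in $L^1_{\rm loc}$ with $E\in\X$, $V_\e\wsto V$, and $(V_\e,\nabla v_\e)\rightharpoonup(V,B)$, where $B(x,\xi)$ is symmetric. Disintegrate $V=\mu\otimes V_x$ with probability measures $V_x$. Then $\mu_\e\wsto\mu$.

\smallskip\noindent\textbf{Step 1: Slicing over $v_\e$.}
For $e\in\Sph^d$ and $t\in(0,1)$ let $C_{e,t}=\{\xi\in\Sph^d:\xi\cdot e>t\}$, and consider the currents
\[
T_\e^{e,t}=\nu_\e\,\mu_\e\res\{v_\e\cdot e>t\}\,,\qquad T^{e,t}=\Big(\int_{C_{e,t}}\xi\d V_x(\xi)\Big)\mu\,.
\]
Fix $e$. For all but countably many $t$ we have $V(\{\xi\cdot e=t\})=0$. For such $t$, $T_\e^{e,t}\wsto T^{e,t}$, because $\|v_\e-\nu_\e\|_{L^2(\mu_\e)}\to0$. By Proposition \ref{prop:FF}(i), \eqref{eq:vb} and Fatou's lemma, $\liminf_\e\mathbf M(\partial T^{e,t}_\e)<\infty$ for a.e.\ $t$. The subsequence realizing this bound depends on the slice, but its limit is always $T^{e,t}$. Hence $T^{e,t}$ is integer rectifiable for a.e.\ $t$. Choose countably many such pairs $(e,t)$ whose caps $C_{e,t}$ form a basis of the topology of $\Sph^d$.

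\smallskip\noindent\textbf{Step 2: Comparison of the slices.}
Let $\Sigma$ be a rectifiable set carrying all the chosen currents, with unit normal $\nu$. We have $e\cdot T^{e,t}\ge t\,V_x(C_{e,t})\,\mu$, and the caps cover the sphere. Therefore $\mu=\theta\,\H^d\res\Sigma$ for some $\theta\ge0$, and we discard the set $\{\theta=0\}$. For $\mu$-a.e.\ $x$ and all chosen caps,
\begin{equation}\label{eq:int}
\theta(x)\int_{C_{e,t}}\xi\d V_x(\xi)\in\Z\,\nu(x)\,.
\end{equation}
If $V_x(C_{e,t})>0$, this vector lies in the open convex cone over $C_{e,t}$, so the cap contains $\nu(x)$ or $-\nu(x)$. Hence $V_x$ is concentrated on $\{\pm\nu(x)\}$. By \eqref{eq:int} again, the numbers $\theta_\pm=\theta\,V_x(\{\pm\nu\})$ are integers. Finally, $\nu_\e\mu_\e\wsto\nu_E\mu_E$ gives $\nu_E\mu_E=(\theta_+-\theta_-)\nu\,\H^d\res\Sigma$. Thus $\theta=\theta_++\theta_-$ is odd exactly on $\partial^*E$, up to a null set.

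\smallskip\noindent\textbf{Step 3: The second fundamental form.}
Apply \eqref{eq:stokes} to $f(x)=\psi(x,v_\e(x))$. By \eqref{eq:vb} we may replace $v_\e$ by $\nu_\e$ in the arguments of $\nabla_x\psi$ and $\nabla_\xi\psi$, with an error that tends to zero. In the limit,
\begin{equation}\label{eq:So}
\int\xi\wedge(\nabla_x\psi+B\nabla_\xi\psi)\d V=0\qquad\text{for all }\psi\,.
\end{equation}
The choice $\psi=(|\xi|^2-1)\varphi(x,\xi)$ shows that $\xi\wedge B\xi=0$ $V$-a.e. Hence $B$ differs from $B^\top:=P_\xi BP_\xi$ by a multiple of $\xi\otimes\xi$, and \eqref{eq:So} also holds with $B^\top$. Set
\[
A(x)=\theta(x)^{-1}\big(\theta_+(x)B^\top(x,\nu(x))-\theta_-(x)B^\top(x,-\nu(x))\big)\,.
\]
For odd $\psi$, \eqref{eq:So} becomes \eqref{eq:S}, so $\mu\in\CV(E)$. The definition of $A$ also gives \eqref{eq:Alim}.
\end{proof}

Since $A$ is determined by $\mu$, the limit in \eqref{eq:Alim} does not depend on $\rho$. We now choose $\rho$ so that it fits the kernel.

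\begin{proposition}[Lower bound]\label{prop:lb}
If \eqref{eq:bound} and \eqref{eq:conv} hold, then
\[
\lim_{L\to\infty}\liminf_{\e\to0}\alpha_\e(B_L)\ge\W(\mu)\,.
\]
\end{proposition}

\begin{proof}
Fix $R$ with $g(R)>0$, and a nonzero $\tilde g\in C_c^\infty((0,R))$ with $0\le\tilde g\le g$. Put
\[
\eta(r)=\int_r^\infty s\,\tilde g(s)\d s\,,\qquad\rho(r)=\int_r^\infty s\,\eta(s)\d s\,.
\]
We regard $\tilde g$, $\eta$ and $\rho$ as radial functions in $C^\infty_c(B_R)$. Then
\begin{equation}\label{eq:ker}
\nabla\rho=-\eta\,w\,,\qquad\nabla\eta=-\tilde g\,w\,,\qquad\tilde g\,w\otimes w=\nabla^2\rho+\eta I\,.
\end{equation}
Two integrations by parts in $\R^d$ give
\begin{equation}\label{eq:a}
\int_{\R^d}\tilde g\,|w|^4\d w=d(d+2)\,a\,.
\end{equation}
Define $v_\e$ with this $\rho$. With $\eta_\e=\e^{-n}\eta(\cdot/\e)$, let
\[
h_\e=\frac1{a\e}(\chi_{E_\e^c}-\chi_{E_\e})*\eta_\e\,,\qquad\text{so that}\qquad h_\e(p)=-\frac2{a\e}\int\eta\,\sigma_p\d w\quad\text{on }\partial^*E_\e\,.
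\]
By Lemma \ref{lem:rep}(iii), $h_\e$ is bounded in $L^2(\mu_\e)$. Every subsequence has a further subsequence along which Proposition \ref{prop:comp} applies and $(V_\e,h_\e)\rightharpoonup(V,h)$. It suffices to argue along such subsequences.

\smallskip\noindent\textbf{Step 1: A pointwise inequality.}
Let $p\in\partial^*E_\e$ and $\nu=\nu_\e(p)$. Let $M$ be symmetric with $M\nu=0$, and put $q(w)=\frac12M(w,w)$. Write $w=w'+s\nu$ with $w'\perp\nu$, so that $q(w)=q(w')$. Since $\sigma_p(w)s\ge0$, the product $\sigma_p(w)(s+\e q)$ can be negative only if $s$ lies between $0$ and $-\e q(w')$. Integrating first in $s$, and using \eqref{eq:sphere} and \eqref{eq:a}, we find
\[
\int\sigma_p\,(s+\e q)\,\tilde g\d w\ge-\frac{\e^2}2\int_{\nu^\perp}q^2\tilde g\d w'-C\e^3=-\frac{a\e^2}8Q(M)-C\e^3\,.
\]
Here $C$ depends only on $\tilde g$ and on a bound for $|M|$. On the other hand, $\delta_\e(p)\ge\int\sigma_p\,s\,\tilde g\d w$, while \eqref{eq:ker} and \eqref{eq:Dv} give
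\[
-\frac1\e\int\sigma_p\,q\,\tilde g\d w=\frac a4\big(2M:\nabla v_\e+h_\e\tr M\big)\,.
\]
Altogether,
\begin{equation}\label{eq:dual}
\frac{\delta_\e(p)}{\e^2}\ge\frac a4\big(2M:\nabla v_\e(p)+h_\e(p)\tr M\big)-\frac a8Q(M)-C\e\,.
\end{equation}

\smallskip\noindent\textbf{Step 2: The limit of $h_\e$.}
The following computation of an inner variation is in the spirit of \cite{LO}. Let $Y\in C_c^\infty(\R^n;\R^n)$ and $\kappa(x,y)=\dv_x(\eta_\e(x-y)Y(x))$. By the Gauss--Green formula and $\int\kappa(x,y)\d x=0$,
\begin{align*}
\int h_\e\,Y\cdot\nu_\e\d\mu_\e&=\frac1{a\e}\int_{E_\e}\int(\chi_{E_\e^c}-\chi_{E_\e})(y)\,\kappa(x,y)\d y\d x\\
&=\frac1{a\e}\int_{E_\e}\int_{E_\e^c}\big(\kappa(x,y)+\kappa(y,x)\big)\d y\d x\,.
\end{align*}
For $y=x+\e z$, the integrand vanishes unless $|z|<R$, and
\[
\e^n\big(\kappa(x,y)+\kappa(y,x)\big)=2\eta(z)\dv Y(x)-\tilde g(z)\,z\cdot\nabla Y(x)z+O(\e)\,.
\]
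The remainder contributes $O(\e)$, since $|E_\e\setminus(E_\e-\e z)|\le\e|z|\Per(E_\e)$. For a unit vector $\xi$, \eqref{eq:ker} yields
\[
\int(z\cdot\xi)_+\,\eta\d z=a\,,\qquad\int(z\cdot\xi)_+\,\tilde g\,z\otimes z\d z=a(\xi\otimes\xi+I)\,.
\]
Therefore Lemma \ref{lem:rep}(ii) and \eqref{eq:fv} give
\[
\int h\,Y\cdot\xi\d V=\int P_\xi:\nabla Y\d V=\int H\,Y\cdot\nu\d\mu\,.
\]
The equality of the outer terms extends to bounded Borel fields $Y$. An odd function $f(x,\xi)$ agrees $V$-a.e.\ with $Y(x)\cdot\xi$, where $Y=f(x,\nu)\nu$. Hence
\begin{equation}\label{eq:hlim}
\int hf\d V=\int Hf(x,\nu)\d\mu\qquad\text{for all bounded odd }f\,.
\end{equation}

\smallskip\noindent\textbf{Step 3: Conclusion.}
Let $M(x,\xi)=P_\xi\big(\sum_i\xi_iN_i(x)\big)P_\xi$, with symmetric $N_i\in C_c(B_L)$. Integrate \eqref{eq:dual} over $B_L$ with $M=M(p,\nu_\e(p))$. By \eqref{eq:Alim} and \eqref{eq:hlim},
\[
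\liminf_{\e\to0}\alpha_\e(B_L)\ge\frac a8\int\big(4M:A+2H\tr M-Q(M)\big)\d\mu\,,\qquad M=M(x,\nu(x))\,.
\]
Let $L\to\infty$ and $N_i\to\nu_iA$ in $L^2(\mu)$. The right-hand side tends to $\frac a8\int Q(A)\d\mu$. By \eqref{eq:cK} and \eqref{eq:a}, we can choose $R$ and $\tilde g$ so that $a/8$ is arbitrarily close to $c_K$.
\end{proof}

\section{Second main result}\label{sec:second}

From now on $n=3$. Limit varifolds may contain sheets that touch, but we will see that the sheets cannot cross.

\begin{definition}
We write $\mu\in\NC(E)$ if $\mu\in\CV(E)$ and
\begin{equation}\label{eq:NC}
\lim_{r\to0}\frac1{r^3}\iint_{|x-y|<r}|\nu(x)\times\nu(y)|^4\d\mu(x)\d\mu(y)=0\,.
\end{equation}
\end{definition}

For two smooth sheets meeting along a curve at an angle $\vartheta$, the limit in \eqref{eq:NC} is a positive multiple of the integral of $\sin^3\vartheta$ over that curve. For $\lambda>0$ and $E\in\X$ we define the relaxed bending energy
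\[
\overline F_\lambda(E)=\inf\Big\{\liminf_{j\to\infty}\big(\lambda\Per(E_j)+\W(E_j)\big):\ E_j\text{ bounded and smooth},\ |E_j\triangle E|\to0\Big\}\,.
\]

\begin{theorem}[$\Gamma$-limit in three dimensions]\label{thm2}
Let $n=3$ and let $K$ satisfy \eqref{eq:K}.
\begin{enumerate}[label=$(\arabic*)$]
\item No crossings. If \eqref{eq:bound} and \eqref{eq:conv} hold, then $\mu\in\NC(E)$.
\item Approximation. If $E\in\X$ and $\mu\in\NC(E)$, then there are bounded open sets $E_j$ with smooth boundary such that
\[
|E_j\triangle E|\to0\,,\quad\mu_{E_j}\wsto\mu\,,\quad\Per(E_j)\to\mu(\R^3)\,,\quad\limsup_{j\to\infty}\W(E_j)\le\W(\mu)\,.
\]
\item $\Gamma$-convergence. For every $\lambda>0$ and every $E\in\X$,
\[
\Gamma(L^1)\text{-}\lim_{\e\to0}\,(\lambda\Per+G_\e)(E)=\overline F_\lambda(E)=\min_{\mu\in\NC(E)}\big(\lambda\mu(\R^3)+\W(\mu)\big)\,,
\]
where $\min\emptyset=+\infty$. If $|E|>0$, recovery sequences can be chosen with volume $|E|$.
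\end{enumerate}
\end{theorem}

Our application includes the exactly critical case $\gamma=1$, in which the energy contains no perimeter term.

\begin{theorem}[Ground states]\label{thm3}
Let $n=3$ and let $K$ satisfy \eqref{eq:K}. Let $\gamma_\e\le1$ with $\gamma_\e\to1$, and set $J_\e=\e^{-2}(\Per-\gamma_\e\Per_\e)$. Then
\[
\inf_{|E|=|B_1|}J_\e(E)=4\pi\,\frac{1-\gamma_\e}{\e^2}+32\pi c_K+o(1)\,.
\]
If $|E_\e|=|B_1|$ and $J_\e(E_\e)$ exceeds the infimum by $o(1)$, then $\Per(E_\e)\to4\pi$ and, up to translations, $|E_\e\triangle B_1|\to0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm2}}
Fix a radially nonincreasing $\zeta\in C_c^\infty(\R^3)$ with $\{\zeta>0\}=B_1$ and $\int\zeta=1$, and let $\zeta_r=r^{-3}\zeta(\cdot/r)$. As for every nonnegative function in $C^2_c$, we have $|\nabla\zeta|^2\le C\zeta$. In this section $v_\e$ is defined by \eqref{eq:v} with a fixed $\rho$ supported in $B_{R/2}$, and $r_\e=R\e/2$.

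The first lemma will be used both before and after passing to the limit.

\begin{lemma}[Crossing integral]\label{lem:cross}
Let $(\mu,\nu,v,B)$ be either $(\mu_\e,\nu_\e,v_\e,\nabla v_\e)$, or $(\mu,\nu,\nu,A)$ with $\mu\in\CV$. Put $b(\xi,\xi')=|\xi\times\xi'|^2\,\xi\times\xi'$, $s(x,y)=|v(x)\times v(y)|$ and
\[
\Lambda(r)=\iint\zeta_r(x-y)\;b(v(x),v(y))\cdot\big(\nu(x)\times\nu(y)\big)\d\mu(x)\d\mu(y)\,.
\]
Then
\begin{equation}\label{eq:cross}
|\Lambda'(r)|\le C\iint\zeta_r(x-y)\,s(x,y)^2\,|B(x)|\d\mu(x)\d\mu(y)\,.
\end{equation}
\end{lemma}

\begin{proof}
In both cases, by \eqref{eq:stokes} or by \eqref{eq:S},
\begin{equation}\label{eq:S3}
\int\nu\times(\nabla_x\psi+B\nabla_\xi\psi)(x,v(x))\d\mu=0\qquad\text{for all odd }\psi\,.
\end{equation}
We have $\partial_r\zeta_r=-\dv Y$ with $Y(z)=z\,\zeta_r(z)/r$, and $|Y|\le\zeta_r$. For constant vectors $b,\nu,\nu'$, the formula $(p\times q)\cdot(p'\times q')=(p\cdot p')(q\cdot q')-(p\cdot q')(q\cdot p')$ gives
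\[
(\dv Y)\;b\cdot(\nu\times\nu')=b\cdot(\nu\times\nabla)(Y\cdot\nu')+(\nu'\times\nabla)\cdot\big(Y\times(\nu\times b)\big)\,.
\]
We use this identity at $z=x-y$, with $\nu=\nu(x)$, $\nu'=\nu(y)$ and $b=b(v(x),v(y))$.

In the first term we fix $y$ and apply \eqref{eq:S3} to the components of the odd function $(x,\xi)\mapsto(Y(x-y)\cdot\nu(y))\,b(\xi,v(y))$. In the second term we fix $x$ and apply \eqref{eq:S3} to the components of $(y,\xi)\mapsto Y(x-y)\times(\nu(x)\times b(v(x),\xi))$. In both terms the derivative moves from $Y$ to $b$. Since $v$ is bounded, the derivatives of $b$ at $(v(x),v(y))$ are bounded by $Cs^2$. The claim follows because $\zeta_r(x-y)s^2$ is symmetric in $x$ and $y$.
\end{proof}

\begin{lemma}[Area ratios]\label{lem:dens}
Assume \eqref{eq:bound}, and let $D(x,r)=r\int\zeta_r(x-y)\d\mu_\e(y)$. Then
\begin{equation}\label{eq:ode}
-\partial_rD(x,r)\le\frac Cr\big(D(x,r)\,\alpha_\e(B_r(x))\big)^{1/2}\qquad\text{for }r\ge r_\e\,.
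\end{equation}
Consequently $\mu_\e(B_r(x))\le Cr^2\log^2r$ for $r_\e\le r\le1/2$.
\end{lemma}

\begin{proof}
Let $Y\in C^1_c(\R^3;\R^3)$. Apply the $(i,j)$ component of \eqref{eq:stokes} to $f=(v_\e)_iY_j$, and sum over $i$ and $j$. This gives
\[
\Big|\int P_{\nu_\e}:\nabla Y\d\mu_\e\Big|\le C\int\big(|Y||\nabla v_\e|+|\nabla Y||v_\e-\nu_\e|\big)\d\mu_\e\,.
\]
Take $Y(y)=\zeta(z/r)z$ with $z=y-x$. Since $\zeta$ is radially nonincreasing,
\[
P_{\nu_\e}:\nabla Y\ge2\zeta(z/r)+\nabla\zeta(z/r)\cdot z/r\,,
\]
and the integral of the right-hand side is $-r^3\partial_rD$. Moreover $|Y|/r+|\nabla Y|\le C\zeta(z/r)^{1/2}$. By \eqref{eq:Dv} and the Cauchy--Schwarz inequality,
\[
-r^3\partial_rD\le C(r+\e)\big(r^2D\,\alpha_\e(B_r(x))\big)^{1/2}\,,
\]
which is \eqref{eq:ode}. Integration gives $\sqrt{D(x,r)}\le\sqrt{D(x,1)}+C|\log r|$ for $r_\e\le r\le1$. Finally, $D(x,1)\le C$ and $\mu_\e(B_r(x))\le Cr^2D(x,2r)$.
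\end{proof}

\begin{proposition}[No crossings]\label{prop:nc}
If \eqref{eq:bound} and \eqref{eq:conv} hold, then $\mu$ satisfies \eqref{eq:NC}.
\end{proposition}

\begin{proof}
Let $\Lambda$ and $s$ refer to $(\mu_\e,\nu_\e,v_\e,\nabla v_\e)$, and let $r_\e\le r\le1/2$. By Lemma \ref{lem:dens},
\begin{equation}\label{eq:zb}
\int\zeta_r(x-y)\d\mu_\e(y)\le Cr^{-1}\log^2r\,.
\end{equation}

We first estimate $\Lambda(r_\e)$. Let $p\in\partial^*E_\e$ and $|y-p|\le r_\e$. Then
\[
v_\e(y)=\frac1a\int\nabla\rho\Big(w-\frac{y-p}\e\Big)\big(\chi_{\{w\cdot\nu_\e(p)<0\}}+\sigma_p(w)\big)\d w\,,
\]
and the integrand is supported in $B_R$. The half-space contributes a multiple of $\nu_\e(p)$. By Lemma \ref{lem:rep}(iii) and \eqref{eq:Dv} it follows that $s(p,y)^2\le C\delta_\e(p)$. Hence \eqref{eq:zb} gives $|\Lambda(r_\e)|\le C\e\log^2\e$.

Next, Young's inequality and the boundedness of $v_\e$ give
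\[
s^4\le2\,b(v_\e(x),v_\e(y))\cdot(\nu_\e(x)\times\nu_\e(y))+C|v_\e-\nu_\e|^2(x)+C|v_\e-\nu_\e|^2(y)\,.
\]
By \eqref{eq:vb} and \eqref{eq:zb}, for a sufficiently large constant $C_1$ the function $\tilde\Lambda=2\Lambda+C_1\e\log^2\e$ is positive and
\[
\iint\zeta_r(x-y)s^4\d\mu_\e\d\mu_\e\le\tilde\Lambda(r)\,.
\]
Now \eqref{eq:cross} and the Cauchy--Schwarz inequality yield $|\tilde\Lambda'|\le C\tilde\Lambda^{1/2}r^{-1/2}|\log r|$. Integrating from $r_\e$, we get
\[
\tilde\Lambda(r)\le C\e\log^2\e+Cr\log^2r\,.
\]
For fixed $r$ we let $\e\to0$. By \eqref{eq:vb} we may replace $v_\e$ by $\nu_\e$ in $s$. Since $V_\e\otimes V_\e\wsto V\otimes V$ along a subsequence, we obtain
\[
\iint\zeta_r(x-y)|\nu(x)\times\nu(y)|^4\d\mu\d\mu\le Cr\log^2r\,.
\]
This implies \eqref{eq:NC}.
\end{proof}

We turn to the approximation. For the rest of this subsection we fix $E\in\X$ and $0\ne\mu\in\NC(E)$. Constants may depend on $\mu$, and we use the bounds of Proposition \ref{prop:2d}(i) without further mention. The first observation is that \eqref{eq:NC} improves itself by a full power of $r$.

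\begin{lemma}[Decay]\label{lem:decay}
As $r\to0$, we have $\iint_{|x-y|<r}|\nu(x)\times\nu(y)|^4\d\mu\d\mu=o(r^4)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:cross} for $(\mu,\nu,\nu,A)$. In this case $\Lambda(r)=\iint\zeta_r s^4\d\mu\d\mu$, and $\Lambda(0+)=0$ by \eqref{eq:NC}. Let $f_r(x)=\int\zeta_r(x-y)s(x,y)^2\d\mu(y)$. Then
\[
|\Lambda'(r)|\le C\int f_r|A|\d\mu\,,\qquad\|f_r\|^2_{L^2(\mu)}\le C\Lambda(r)/r\,.
\]
Thus $|\Lambda'|\le C(\Lambda/r)^{1/2}$, which gives $\Lambda(r)\le Cr$. So $f_r$ is bounded in $L^2(\mu)$. By Proposition \ref{prop:2d}(iii), $f_r\to0$ $\mu$-a.e., and hence weakly in $L^2(\mu)$. It follows that $\Lambda'(r)\to0$, and so $\Lambda(r)=o(r)$.
\end{proof}

This decay allows us to orient all sheets consistently in small balls, and then to count them. Let $\Phi(t)=\dist(t,2\Z)$.

\begin{lemma}[Counting functions]\label{lem:count}
There is $r_0>0$ such that for every open ball $U$ of radius $r_0$ there are a Borel unit normal $\nu_U=\pm\nu$ on $U$ and a function $N_U\in BV(U;\Z)$ with the following properties. Here $A$ and $H$ are taken with respect to $\nu_U$.
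\begin{enumerate}[label=(\roman*)]
\item $\iint_{U\times U,\ |x-y|<r}|\nu_U(x)-\nu_U(y)|^4\d\mu\d\mu=o(r^4)$.
\item $\int\nu_U\otimes P_\nu\nabla\varphi\d\mu=-\int\varphi\,(A-H\nu\otimes\nu)\d\mu$ for all $\varphi\in C^1_c(U)$.
\item $DN_U=\nu_U\,\mu$ and $\Phi(N_U)=\chi_E$ in $U$.
\item If two such balls $U,U'$ intersect, then $N_U=\pm N_{U'}+2j$ in $U\cap U'$, with a single sign and a single $j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Orientation.}
We lift averages from one scale to the next, as in the theory of VMO maps \cite{BN}. Let $\Pi=\nu\otimes\nu$, and for $x\in\spt\mu$ let $\Pi_r(x)$ be the $\mu$-average of $\Pi$ over $B_r(x)$. Put
\[
\omega_r(x)=r^{-4}\int_{B_{3r}(x)}\int_{B_{3r}(x)}|\Pi(y)-\Pi(y')|^4\d\mu\d\mu\,.
\]
Since $|\Pi(y)-\Pi(y')|^2=2|\nu(y)\times\nu(y')|^2$, Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:om}
\sup_x\omega_r(x)\to0\,,\qquad\int\omega_r\d\mu=o(r^2)\,.
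\end{equation}
By Jensen's inequality, $\Pi_r(x)$ is within $C\omega_r(x)^{1/4}$ of a rank-one projection, and
\[
|\Pi_r(x)-\Pi_{r'}(x')|^4\le C\omega_r(x)\qquad\text{for }x,x'\in\spt\mu,\ |x-x'|\le2r,\ r'\in\{r,r/2\}\,.
\]
Near the set of rank-one projections, the eigenline of the largest eigenvalue is a Lipschitz function of the matrix. Let $r_k=2^{-k}r_0$, and let $L_k(x)$ be this eigenline for $\Pi_{r_k}(x)$. We fix $r_0$ so small that for all $k\ge0$ the angle between $L_k(x)$ and $L_j(x')$ is less than $1/10$ whenever $|x-x'|\le2r_k$ and $j\in\{k,k+1\}$.

Let $U$ be a ball of radius $r_0$. On $U\cap\spt\mu$ choose unit vectors $e_0(x)\in L_0(x)$ making an acute angle with one fixed vector $e_0(x_0)$. Then choose unit vectors $e_{k+1}(x)\in L_{k+1}(x)$ making an acute angle with $e_k(x)$. Suppose that $e_k(x)$ and $e_k(x')$ make an acute angle whenever $|x-x'|\le2r_k$, which is true for $k=0$. Then the angle between $e_{k+1}(x)$ and $e_{k+1}(x')$ is at most $3/10$ for these pairs. So the property holds for all $k$, and
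\[
|e_k(x)-e_{k+1}(x)|^4+|e_k(x)-e_k(x')|^4\le C\omega_{r_k}(x)\qquad\text{for }|x-x'|\le2r_k\,.
\]
By \eqref{eq:om}, $e_k$ converges in $L^4(\mu\res U)$ to a field $\nu_U$, with $\|e_k-\nu_U\|_{L^4}^4=o(r_k^2)$. The Lebesgue differentiation theorem shows that $\nu_U=\pm\nu$ a.e. The integral in (i), for $r=r_k$, is at most
\[
Cr_k^2\Big(\|e_k-\nu_U\|^4_{L^4}+\int\omega_{r_k}\d\mu\Big)=o(r_k^4)\,.
\]
This proves (i). For two balls $U$ and $U'$, the fields $e_0$ agree on $U\cap U'\cap\spt\mu$ up to a single sign. Hence so do $\nu_U$ and $\nu_{U'}$.

\smallskip\noindent\textbf{Step 2: Integration by parts.}
Let $\varphi\in C^1_c(U)$. For small $r$ define
\begin{equation}\label{eq:m}
\bar\zeta(x)=\int\zeta_r(x-y)\d\mu(y)\,,\qquad m(x)=\frac1{\bar\zeta(x)}\int\zeta_r(x-y)\,\nu_U(y)\d\mu(y)\,.
\end{equation}
The field $m$ is smooth near $\spt\mu\cap\spt\varphi$, and on this set $|m|\le1$ and $|\nabla m|\le C/r$. By (i) and Jensen's inequality, $\int_{\spt\varphi}|m-\nu_U|^4\d\mu=o(r^2)$. Thus the set $Z_r=\spt\varphi\cap\{m\cdot\nu_U<1/2\}$ has $\mu(Z_r)=o(r^2)$.

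Let $\chi$ be smooth and odd, with $\chi=1$ on $[1/2,\infty)$. Apply \eqref{eq:H} to the even function $\varphi(x)\,\xi_i\,\chi(\xi\cdot m(x))$, cut off away from $\spt\mu$. Outside $Z_r$ the integrand is the same as for $\varphi(x)\xi_i$. On $Z_r$ both integrands are bounded by $C(|A|+1/r)$. Letting $r\to0$ gives (ii).

\smallskip\noindent\textbf{Step 3: Counting.}
The right-hand side of (ii) is symmetric, so $\int\nu_U\wedge\nabla\varphi\d\mu=0$. Thus $\nu_U\mu$ is curl-free in $U$, and it equals $DN_U$ for some $N_U\in BV(U)$. This derivative has only a jump part, and the jumps have integer size $\theta$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, $\exp(2\pi iN_U)$ is constant. So we may assume that $N_U$ takes values in $\Z$.

The function $\Phi(N_U)$ is the indicator of a set whose reduced boundary in $U$ is $\{\theta\text{ is odd}\}=\partial^*E$. The symmetric difference of this set with $E$ therefore has no perimeter in $U$. After adding $1$ to $N_U$ if necessary, we obtain (iii). Property (iv) follows from (iii), the last sentence of Step 1, and the connectedness of $U\cap U'$.
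\end{proof}

\begin{proposition}[Approximation]\label{prop:approx}
There are sets $E_j$ as in Theorem \ref{thm2}$(2)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A global phase field.}
Let $r<r_0/4$. For a ball $U$ of radius $r_0$, let $\frac12U$ be the concentric ball of half the radius, and set
\[
w=N_U*\zeta_r\,,\qquad u_r=\Phi(w)\qquad\text{on }\tfrac12U\,.
\]
By Lemma \ref{lem:count}(iv), $u_r$ does not depend on $U$. It is a Lipschitz function $\R^3\to[0,1]$, smooth on $\{0<u_r<1\}$, and equal to $\chi_E$ at distance larger than $r$ from $\spt\mu$. Since $\spt\mu$ is compact and $|E|<\infty$, the supports of the $u_r$ are uniformly bounded. Also $u_r\to\chi_E$ in $L^1$, because $|u_r-\chi_E|\le|w-N_U|$. In the notation \eqref{eq:m},
\[
\nabla w=\bar\zeta\,m\,,\qquad|\nabla u_r|\le\bar\zeta\le C/r\,,\qquad\int\bar\zeta\d x=\mu(\R^3)\,.
\]

Fix $\tau\in(0,1/2)$ and let $O_r=\{\tau\le u_r\le1-\tau\}$. Constants may now depend on $\tau$. We claim that
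\begin{equation}\label{eq:nondeg}
\bar\zeta\ge c/r\qquad\text{on }O_r\,.
\end{equation}
Let $1/2<\kappa<1$. If $B_{\kappa r}(x)$ does not meet $\spt\mu$, then $N_U$ equals some integer $j$ on this ball. By Poincar\'e's inequality,
\[
|w(x)-j|\le r^{-3}\sup_{|z|\ge\kappa}\zeta\int_{B_r(x)}|N_U-j|\d y\le Cr^{-2}\mu(B_r(x))\sup_{|z|\ge\kappa}\zeta\,.
\]
This is less than $\tau$ if $\kappa=\kappa(\tau,\mu)$ is close to $1$. So for $x\in O_r$ there is $x'\in\spt\mu\cap B_{\kappa r}(x)$. On $B_{(1-\kappa)r/2}(x')$ we have $\zeta_r(x-\cdot)\ge cr^{-3}$, and \eqref{eq:nondeg} follows.

\smallskip\noindent\textbf{Step 2: Curvature of the level sets.}
Define
\[
\Xi(x)=r^{-4}\int_{B_r(x)}\int_{B_r(x)}|\nu_U(y)-\nu_U(y')|^4\d\mu\d\mu\qquad\text{for }x\in\tfrac12U\,.
\]
This is independent of $U$. Lemma \ref{lem:count}(i) and a finite covering give
\begin{equation}\label{eq:Xi}
\sup\Xi\to0\,,\qquad\int\Xi\d x=o(r^3)\,.
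\end{equation}
Fix $x\in O_r\cap\frac12U$, write $\nu$ for $\nu_U$, and put $\varphi(y)=\zeta_r(x-y)$. Let $\langle f\rangle=\bar\zeta(x)^{-1}\int\varphi f\d\mu$, so that $m=m(x)=\langle\nu\rangle$. By \eqref{eq:nondeg} we have $\varphi/\bar\zeta(x)\le Cr^{-2}$. Jensen's inequality then gives
\begin{equation}\label{eq:tilt}
r^{-2}\int_{B_r(x)}|\nu-m|^4\d\mu+\langle|\nu-m|^4\rangle\le C\,\Xi(x)\,.
\end{equation}
In particular $1-|m|^2=\langle|\nu-m|^2\rangle\to0$ uniformly on $O_r$. For small $r$, every $t\in[\tau,1-\tau]$ is therefore a regular value of $u_r$, and $E_{r,t}=\{u_r>t\}$ is a bounded open set with smooth boundary.

Let $\hat m=m/|m|$. Up to sign, the second fundamental form of the level set through $x$ is $A_r=P_{\hat m}\nabla^2w\,P_{\hat m}/|\nabla w|$. For unit vectors $e,e'\perp m$, Lemma \ref{lem:count}(ii) gives
\begin{align*}
e\cdot\nabla^2w(x)\,e'&=-\int(\nu\cdot e)\,(e'\cdot\nabla\varphi)\d\mu\\
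&=\int\varphi\;e\cdot Ae'\d\mu-\int(\nu\cdot e)(\nu\cdot e')\big(\varphi H+\nu\cdot\nabla\varphi\big)\d\mu\,.
\end{align*}
Here $|(\nu\cdot e)(\nu\cdot e')|\le|\nu-m|^2$ and $|\nabla\varphi|\le Cr^{-4}$. By \eqref{eq:nondeg}, \eqref{eq:tilt} and the Cauchy--Schwarz inequality,
\[
\big|\,|m|A_r-P_{\hat m}\langle A\rangle P_{\hat m}\big|\le C\,\Xi^{1/2}\big(r^{-1}+\langle|A|^2\rangle^{1/2}\big)\,.
\]
The traces of $P_{\hat m}\langle A\rangle P_{\hat m}$ and $\langle A\rangle$ differ by $\langle A(\hat m,\hat m)\rangle$. This difference obeys the same bound, because $A\nu=0$ implies $|A(\hat m,\hat m)|\le|A||\hat m-\nu|^2\le4|A||m-\nu|^2$. Moreover $|P_{\hat m}\langle A\rangle P_{\hat m}|\le|\langle A\rangle|$. As $Q^{1/2}$ is a norm, we arrive at
\[
|m|\,Q(A_r)^{1/2}\le\langle Q(A)\rangle^{1/2}+C\,\Xi^{1/2}\big(r^{-1}+\langle|A|^2\rangle^{1/2}\big)\qquad\text{on }O_r\,.
\]
Take the norm of both sides in $L^2(O_r,\bar\zeta\d x)$, and note that $\int\langle f\rangle\bar\zeta\d x=\int f\d\mu$. By \eqref{eq:Xi} and $\bar\zeta\le C/r$, the last term tends to zero. The coarea formula now gives
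\begin{equation}\label{eq:coarea}
\int_\tau^{1-\tau}\Per(E_{r,t})\d t\le\mu(\R^3)\,,\qquad\limsup_{r\to0}\int_\tau^{1-\tau}\W(E_{r,t})\d t\le\W(\mu)\,.
\end{equation}

\smallskip\noindent\textbf{Step 3: Comparison of the slices.}
Let $t=t(r)\in[\tau,1-\tau]$ be arbitrary. Then $|E_{r,t}\triangle E|\le\tau^{-1}\|u_r-\chi_E\|_{L^1}\to0$. In $\frac12U$, the boundary $\partial E_{r,t}$ is the disjoint union of the surfaces $\{w=t_i\}$, $i\in\Z$, where $t_i\in[i+\tau,i+1-\tau]$ is defined by $\Phi(t_i)=t$. The sets $\{w>t_i\}$ converge to $\{N_U>i\}$ in $L^1(\frac12U)$. By the lower semicontinuity of the perimeter and the coarea formula for $N_U$,
\begin{equation}\label{eq:slice}
\liminf_{r\to0}\int\varphi\d\mu_{E_{r,t}}\ge\sum_{i\in\Z}\int\varphi\d|D\chi_{\{N_U>i\}}|=\int\varphi\d\mu
\end{equation}
for nonnegative $\varphi\in C_c(\frac12U)$. By a partition of unity, the inequality between the outer terms holds for all continuous $\varphi\ge0$. Since $t(r)$ was arbitrary, these statements are uniform in $t\in[\tau,1-\tau]$.

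\smallskip\noindent\textbf{Step 4: Choice of a slice.}
Let $\varphi_1=1$, and let $(\varphi_i)_{i\ge2}$ be dense among the nonnegative functions in $C_c(\R^3)$. For $j\ge2$ take $\tau=j^{-2}$. By \eqref{eq:coarea} and Step 3, for $r$ small enough there is $t\in[\tau,1-\tau]$ such that $E_j=E_{r,t}$ satisfies
\begin{gather*}
|E_j\triangle E|\le1/j\,,\qquad\int\varphi_i\d\mu_{E_j}\ge\int\varphi_i\d\mu-j^{-2}\quad\text{for }i\le j\,,\\
j\Per(E_j)+\W(E_j)\le\frac{j\mu(\R^3)+\W(\mu)+1/j}{1-2j^{-2}}=j\mu(\R^3)+\W(\mu)+O(1/j)\,.
\end{gather*}
It follows that $\Per(E_j)\to\mu(\R^3)$ and $\W(E_j)\le\W(\mu)+O(1/j)$. Every weak-$*$ limit of $\mu_{E_j}$ is at least $\mu$ and has mass at most $\mu(\R^3)$, so it equals $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (1) is Proposition \ref{prop:nc}. Part (2) is Proposition \ref{prop:approx} if $\mu\ne0$. If $\mu=0$, then $|E|=0$ and we take $E_j=\emptyset$.

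For (3), let $F'$ and $F''$ be the lower and the upper $\Gamma$-limit, and let $F^*(E)$ be the infimum of $\lambda\mu(\R^3)+\W(\mu)$ over $\NC(E)$. Theorem \ref{thm1} and part (1) give $F^*\le F'$. Since $F''$ is lower semicontinuous, Proposition \ref{prop:smooth} gives $F''\le\overline F_\lambda$. Part (2) gives $\overline F_\lambda\le F^*$. So all four functionals agree. When $F^*(E)$ is finite, the limit varifold of a recovery sequence attains the infimum. Finally, if $|E|>0$, we may dilate the sets $E_j$ by factors tending to $1$ so that they have volume $|E|$, and then pass to a diagonal sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We first show that area cannot disappear by spreading out.

\begin{lemma}[Non-vanishing]\label{lem:nonv}
Assume \eqref{eq:bound} and let $L\ge1$. For small $\e$ there is $Z_\e\subset\partial^*E_\e$ with $\mu_\e(Z_\e)\le C/L+C\e^2$ such that $\mu_\e(B_1(p))\ge c/L^2$ for all $p\in\partial^*E_\e\setminus Z_\e$. The constants do not depend on $L$.
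\end{lemma}

\begin{proof}
Let $Z_\e$ consist of the points $p$ at which $|v_\e(p)|<1/2$, or at which $\alpha_\e(B_r(p))>Lr$ for some $r\in[2r_\e,1/10]$. The points of the first kind have measure at most $C\e^2$, by \eqref{eq:vb}. By Vitali's lemma, those of the second kind are covered by balls of radii $5s_i$, with $2r_\e\le s_i\le1/10$ and $\sum s_i\le C/L$. By Lemma \ref{lem:dens}, they have measure at most $C\sum s_i\le C/L$.

Let $p\notin Z_\e$. The Gauss--Green formula applied to \eqref{eq:v} gives $|v_\e(p)|\le C\e^{-2}\mu_\e(B_{r_\e}(p))$. Hence $D(p,2r_\e)\ge c$. By \eqref{eq:ode},
\[
\sqrt{D(p,r)}\ge\sqrt c-C\sqrt{Lr}\qquad\text{for }2r_\e\le r\le1/10\,.
\]
We conclude by taking $r=c'/L$ with a small constant $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We have $J_\e=\e^{-2}(1-\gamma_\e)\Per+\gamma_\e G_\e$. The ball minimizes the first term, and $G_\e(B_1)\to\W(B_1)=32\pi c_K$ by Proposition \ref{prop:smooth}. So it suffices to prove the following claim. If $|E_\e|=|B_1|$ and $\limsup G_\e(E_\e)\le32\pi c_K$, then $G_\e(E_\e)\to32\pi c_K$, $\Per(E_\e)\to4\pi$, and $|E_\e\triangle B_1|\to0$ up to translations. We may argue along subsequences.

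In three dimensions $G_{t\e}(tE)=G_\e(E)$ for all $t>0$. Choose $t_\e$ so that $E'_\e=t_\e E_\e$ has perimeter $4\pi$. The isoperimetric inequality gives $t_\e\le1$. Thus $t_\e\e\to0$, and the sets $E'_\e$ satisfy \eqref{eq:bound} with the parameters $t_\e\e$. Let $\mu_\e$ and $\alpha_\e$ refer to these sets.

By Lemma \ref{lem:nonv} and Theorem \ref{thm1}, after a translation we have $E_\e'\to E$ in $L^1_{\rm loc}$ and $\mu_\e\wsto\mu$, with $0\ne\mu\in\CV(E)$. Since $Q(A)\ge2H^2$, Propositions \ref{prop:lb} and \ref{prop:2d}(ii) give
\begin{equation}\label{eq:bubble}
\lim_{L\to\infty}\liminf_{\e\to0}\alpha_\e(B_L)\ge\W(\mu)\ge32\pi c_K\,.
\end{equation}
By assumption, equality holds throughout. Hence $G_\e(E_\e)\to32\pi c_K$, and $\mu$ is a round sphere of multiplicity one.

Suppose that $\mu(\R^3)<4\pi$. Then a fixed amount of area escapes to infinity. Lemma \ref{lem:nonv}, with $L$ large, provides points $p_\e$ with $|p_\e|\to\infty$ and $\liminf\mu_\e(B_1(p_\e))>0$. The sets $E'_\e-p_\e$ then have a nonzero limit varifold too, and \eqref{eq:bubble} also holds for balls centered at $p_\e$. This gives $\liminf G_\e(E_\e)\ge64\pi c_K$, a contradiction.

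So $\mu(\R^3)=4\pi$, and $E$ is a ball of radius $1$. Since $|B_1|=|E|\le\liminf|E'_\e|=\liminf t_\e^3|B_1|$, we get $t_\e\to1$ and $|E'_\e\triangle E|\to0$. This proves the claim.
\end{proof}

\appendix
\section{Upper bound in the smooth case}\label{app}

For the Gaussian kernel, the following expansion is known \cite{AMM}. We give the short proof for general $K$ and $n\ge2$.

\begin{proposition}\label{prop:smooth}
If $E$ is a bounded open set of class $C^2$, then $G_\e(E)\to\W(E)$.
\end{proposition}

\begin{proof}
Let $p\in\partial E$ and $\nu=\nu_E(p)$. In polar coordinates,
\[
\delta_\e(p)=\int_0^\infty r^ng(r)\,I_\e(p,r)\d r\,,\qquad I_\e(p,r)=\int_{\Sph^d}|\sigma_p(r\omega)|\,|\omega\cdot\nu|\d\H^d(\omega)\,.
\]
The set $E$ satisfies uniform interior and exterior ball conditions. Hence $\sigma_p(r\omega)\ne0$ implies $|\omega\cdot\nu|\le C\e r$, and so $I_\e(p,r)\le C\e^2r^2$ for all $p$ and $r$.

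Now fix $r$. Near $p$, the set $(E-p)/\e$ is the region $\{w\cdot\nu<-\frac\e2A(w',w')+o(\e)\}$, where $w'=P_\nu w$. Thus, on each meridian through a point $\omega'$ of the equator $\Sph^d\cap\nu^\perp$, the function $\sigma_p(r\,\cdot)$ is nonzero precisely between the latitudes $0$ and $-\frac{\e r}2A(\omega',\omega')$, up to an error $o(\e)$. It follows that
\[
\e^{-2}I_\e(p,r)\to\frac{r^2}8\int_{\Sph^d\cap\nu^\perp}A(\omega',\omega')^2\d\H^{d-1}(\omega')\,.
\]
By \eqref{eq:cK}, $r^{n+2}g(r)$ is integrable. Dominated convergence, \eqref{eq:sphere} and \eqref{eq:cK} give $\e^{-2}\delta_\e\to c_KQ(A)$ in $L^1(\mu_E)$. We conclude by Lemma \ref{lem:rep}(i).
\end{proof}

\end{document}
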